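\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathtools}
\usepackage[all]{xy}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{{\sf id}}
\def\v{\varphi}
\def\ep{\varepsilon}
\renewcommand{\Im}{{\sf Im}\,}
\renewcommand{\Re}{{\sf Re}\,}

\numberwithin{equation}{section}

\begin{document}
\title[Commuting maps without common fixed points]{Commuting holomorphic self-maps of the infinite polydisc without common fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct two commuting holomorphic self-maps of the unit ball of $\ell^\infty$ which extend weak$^*$ continuously to the closed ball and agree at no point of it. Thus Shields' common fixed point theorem, which holds on every bounded convex domain of $\C^q$, fails in infinite dimension. As an application we determine the operator balls on which it holds.
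\end{abstract}
\maketitle

\section{Introduction}

In this paper we ask whether commuting holomorphic self-maps of an infinite dimensional ball must have a common fixed point in its closure, and we show that the answer is negative.

Let us first describe the situation in finite dimension. Two commuting continuous self-maps of an interval need not have a common fixed point, as shown by Boyce \cite{Bo} and Huneke \cite{Hu}. Holomorphic maps are more rigid. Shields \cite{Sh} proved that every commuting family of continuous self-maps of the closed unit disc $\overline\D$, holomorphic in $\D$, has a common fixed point. His result was extended to the bidisc by Eustice \cite{Eu}, to the Euclidean ball by Suffridge \cite{Su}, to the polydisc by Heath and Suffridge \cite{HS}, to products of balls by Kuczumow and Stachura \cite{KS}, and to strongly convex domains by Abate \cite{Ab}. The general statement is proved in \cite{AV}.

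\begin{theorem}[Abate--Vigu\'e]\label{AV}
Let $D\subset \C^q$ be a bounded convex domain. Every commuting family of continuous self-maps of $\overline D$ which are holomorphic in $D$ has a common fixed point.
\end{theorem}

We now pass to a dual complex Banach space, with open unit ball $\B$ and closed unit ball $\overline\B$. Denote by $\mathcal A(\B)$ the semigroup of weak$^*$ continuous self-maps of $\overline\B$ which are holomorphic in $\B$. Each element of $\mathcal A(\B)$ has a fixed point, by the Schauder--Tychonoff theorem. We say that $\B$ has the {\sl Shields property} if every commuting family in $\mathcal A(\B)$ has a common fixed point. Does every such ball have the Shields property?

Several results point towards a positive answer. For affine maps one has the Markov--Kakutani theorem. Borzdy\'nski and Wi\'snicki \cite{BW} proved that commuting weak$^*$ continuous self-maps of a weak$^*$ compact convex set have a common fixed point if they are nonexpansive in norm, and holomorphic maps are nonexpansive for the Kobayashi distance. Kuczumow \cite{Ku} obtained common fixed point theorems in the Hilbert ball. For the ball of the space $L(H_1,H_2)$ of bounded operators between Hilbert spaces, with $\dim H_1<\infty$, Helton \cite{He} treated commuting fractional-linear maps (see the survey \cite{KST}), while Ostrovskii, Shulman and Turowska \cite{OST} treated finite commuting families of holomorphic maps with an invariant set separated from the boundary. To the best of our knowledge the general question was open, even for the infinite polydisc. Our main result answers it.

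\begin{theorem}\label{intro1}
Let $\B$ be the unit ball of $\ell^\infty$. There exist $f,g\in \mathcal A(\B)$ such that $f(\B)\subset \B$, $g(\B)\subset \B$, $f\circ g=g\circ f$ and
\[
f(x)\neq g(x),\quad \forall\, x\in \overline\B.
\]
In particular $f$ and $g$ have no common fixed point. Moreover, each component of $f$ and $g$ depends on finitely many variables.
\end{theorem}

The maps are assembled from a sequence of commutative squares
$$\xymatrix{K_{n+2}\ar[r]^{F_{n+1}}\ar[d]_{G_{n+1}}& K_{n+1}\ar[d]^{G_n}\\
K_{n+1}\ar[r]^{F_n}& K_n,}$$
where each $K_n$ is a copy of a closed finite dimensional polydisc and $F_1,G_1$ agree nowhere. Such sequences are a classical source of fixed point free maps on inverse limits, see, {\sl e.g.}, Oversteegen and Rogers \cite{OR}. The topological ingredient is the null-homotopic equivariant map of Conner and Floyd \cite{CF}. Equivariant maps of this kind were used in complex analysis by Abate and Heinzner \cite{AH}.

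Two difficulties have to be overcome. First, the squares have to commute exactly, and this is not preserved by holomorphic approximation. We store the error in a few additional variables. Second, the open ball has to be invariant, which forces $F_n$ and $G_n$ to be at uniformly bounded Kobayashi distance at some point. To achieve this we couple the Conner--Floyd map with a slow rotation of a very long circle.

Theorem \ref{intro1} is the negative half of the following characterization.

\begin{theorem}\label{intro2}
$\,$
\begin{enumerate}
\item The unit ball of $L(H_1,H_2)$ has the Shields property if and only if one of the Hilbert spaces $H_1,H_2$ is finite dimensional.
\item The unit ball of a von Neumann algebra has the Shields property if and only if the algebra is finite dimensional.
\end{enumerate}
\end{theorem}

Notice that the positive half of (1) extends Helton's theorem from weakly continuous fractional-linear maps to all of $\mathcal A(\B)$. Finally, we show that Theorem \ref{AV} characterizes finite dimensional spaces, even if one only considers maps with compact range.

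\begin{theorem}\label{intro3}
Every infinite dimensional complex Banach space has an equivalent norm whose closed unit ball admits two commuting self-maps which are weak-to-norm continuous, are holomorphic in the open ball, take values in a norm compact set, and agree at no point.
\end{theorem}

\section{Ladders of commuting maps}

We denote by $k_X$ the Kobayashi distance of a domain $X$. Recall that the Kobayashi distance of a finite product of simply connected planar domains is the maximum of the Poincar\'e distances of the factors.

\begin{definition}
A {\sl box} is a finite product of closed rectangles and closed discs in $\C$, each with nonempty interior. A {\sl ladder} is a sequence $(K_n,F_n,G_n)_{n\geq 1}$, where $K_n$ is a box and $F_n,G_n\colon K_{n+1}\to K_n$ are restrictions of entire maps such that
\[
F_n\circ G_{n+1}=G_n\circ F_{n+1},\quad \forall\, n\geq 1.
\]
The ladder has {\sl bounded step} if there exist $c>0$ and points $p_n\in \mathring K_n$ such that, for all $n$, the points $F_n(p_{n+1})$ and $G_n(p_{n+1})$ belong to $\mathring K_n$ and have distance at most $c$ from $p_n$ with respect to $k_{\mathring K_n}$.
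\end{definition}

\begin{lemma}\label{ladder}
Assume that there exists a ladder with bounded step such that $F_1(x)\neq G_1(x)$ for all $x\in K_2$. Then Theorem \ref{intro1} holds.
\end{lemma}
\begin{proof}
Define two self-maps of $K\coloneqq\prod_{n\geq 1}K_n$ by
\[
f(x)\coloneqq (F_n(x_{n+1}))_{n\geq 1},\qquad g(x)\coloneqq (G_n(x_{n+1}))_{n\geq 1}.
\]
They are continuous for the product topology, they commute, and they agree nowhere.

For each planar factor of $K$ choose a Riemann map onto $\D$ which sends the corresponding coordinate of $(p_n)$ to $0$. These maps extend to homeomorphisms of the closures. Hence they identify $K$ with the closed unit ball $\overline\B$ of $\ell^\infty$, on which the product topology is the weak$^*$ topology.

After this identification, each component $\v$ of $f$ or $g$ is a holomorphic function of finitely many variables with $|\v|\leq 1$ and $k_\D(0,\v(0))\leq c$. By the maximum principle and the Schwarz--Pick lemma,
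\[
k_\D(0,\v(x))\leq c+k_\D(0,\|x\|_\infty),\quad \forall\, x\in \B.
\]
Thus $f$ and $g$ map $\B$ into $\B$. They are holomorphic, since a bounded map into $\ell^\infty$ with holomorphic components is holomorphic.
\end{proof}

We first build a real model for one rung of the ladder. Let $\tau$ be the orthogonal map of $\R^4\simeq\C^2$ given by
\[
\tau(a,b)\coloneqq (e^{2\pi i/3}a,-b).
\]
It has order $6$ and no nonzero fixed vector. The next lemma is a special case of the construction in \cite{CF}, and we recall its proof.

\begin{lemma}\label{theta}
There exists a smooth map $\Theta\colon \R^4\to S^3$, with bounded first and second derivatives, such that $\Theta(\tau v)=\tau\Theta(v)$ whenever $|v|\geq 1/2$.
\end{lemma}
\begin{proof}
The self-map $(a,b)\mapsto (a^4,b^3)/|(a^4,b^3)|$ of $S^3$ commutes with $\tau$ and has degree $12$. Choose a small closed ball $\Delta\subset S^3$ whose six images under the powers of $\tau$ are disjoint. Modify the map inside $\Delta$, keeping it fixed on $\partial \Delta$, so that the degree drops by $2$, and extend the modification equivariantly to the other five balls. Since $\tau$ preserves the orientation, we obtain an equivariant map $\phi$ of degree $0$. After approximating, averaging over the group and normalizing, we may assume that $\phi$ is smooth. By Hopf's theorem $\phi$ is null-homotopic. Hence $v\mapsto \phi(v/|v|)$, defined for $|v|\geq 1/2$, extends to a smooth map $\Theta\colon\R^4\to S^3$. Its derivatives are bounded by homogeneity.
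\end{proof}

Let $E\coloneqq \R^2\times \R^4$, with the Euclidean norm $|\cdot|$. Set $e(t)\coloneqq(\cos t,\sin t)$, and let $r_t$ be the rotation of $\R^2$ by the angle $t$. The compact group $H\coloneqq(\R/2\pi\Z)\times (\Z/6\Z)$ acts orthogonally on $E$ by
\[
A_{t,j}(u,v)\coloneqq (r_tu,\tau^jv).
\]
We consider the $H$-invariant set $\Sigma$ and the point $o\in\Sigma$ given by
\[
\Sigma\coloneqq\{(u,v)\in E: \max(|u|,|v|)=1\},\qquad o\coloneqq (e(0),0).
\]

\begin{proposition}\label{real}
Let $\ep>0$. There exist $d\geq 1$, $C>0$, an injective linear map $\iota\colon E\to \R^d$ with $\|\iota y\|_\infty\leq |y|$, and an $H$-invariant open neighborhood $U$ of $\Sigma$ in $E$ with the following property. For every integer $N\geq 1$ there is a smooth map $\Phi\colon \R^d\to E$ with values in $\Sigma$ such that
\begin{enumerate}
\item for all $x,\xi\in\R^d$,
\[
|D\Phi(x)\xi|\leq \big((1+\ep)N+C\big)\|\xi\|_\infty,\qquad |D^2\Phi(x)(\xi,\xi)|\leq CN^2\|\xi\|_\infty^2,
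\]
\item $\Phi(\iota A_{t,j}y)=A_{Nt,j}\Phi(\iota y)$ for all $y\in U$ and $(t,j)\in H$,
\item $\Phi(\iota o)=o$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $m\geq 3$ with $1/\cos(\pi/m)<1+\ep$, and define $\iota_0\colon \R^2\to\R^m$ by
\[
\iota_0u\coloneqq\big(\langle u,e(2\pi l/m)\rangle\big)_{1\leq l\leq m}.
\]
Then $\cos(\pi/m)|u|\leq \|\iota_0u\|_\infty\leq |u|$. Set $d\coloneqq m+4$ and $\iota(u,v)\coloneqq(\iota_0u,v)$. Let $\pi_0\colon\R^m\to\R^2$ be a linear left inverse of $\iota_0$. We compute the norms of functionals on $\R^m$ with respect to $\|\cdot\|_\infty$.

We first construct an angle function whose differential has norm at most $1+\ep$ near the circle $\Gamma\coloneqq\iota_0(S^1)$. For each $t$, the functional $\iota_0u\mapsto\langle u,e'(t)\rangle$ on the plane $\iota_0(\R^2)$ has norm less than $1+\ep$. By the Hahn--Banach theorem there is a functional $\mu_t$ on $\R^m$, vanishing on this plane, such that
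\begin{equation}\label{HB}
\big\|\langle \pi_0(\cdot),e'(t)\rangle+\mu_t\big\|<1+\ep.
\end{equation}
This condition is convex in $\mu_t$ and open in $t$. Using a partition of unity we may thus assume that $\mu_t$ depends smoothly on $t\in\R/2\pi\Z$. If $\pi_0x\neq 0$, let $\alpha(x)\in \R/2\pi\Z$ be the argument of $\pi_0x$, and set
\[
\theta(x)\coloneqq\alpha(x)+\mu_{\alpha(x)}(x)\in\R/2\pi\Z.
\]
Both $\mu_t$ and $\partial_t\mu_t$ vanish on $\iota_0(\R^2)$. Hence $\theta(\iota_0u)=\arg u$ for $u\neq 0$, and the differential of $\theta$ at $\iota_0e(t)$ is the functional in \eqref{HB}.

The smooth function
\[
\varrho(x)\coloneqq(|\pi_0x|^2-1)^2+|x-\iota_0\pi_0x|^2
\]
is proper on $\R^m$ and vanishes exactly on $\Gamma$. Choose $\eta\in(0,1/2)$ such that $\|d\theta\|\leq 1+\ep$ on $\{\varrho\leq\eta\}$. Let $\chi\colon\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. For $(x,v)\in\R^m\times\R^4$ define
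\[
b(x)\coloneqq\chi(\varrho(x)/\eta),\qquad \beta(x,v)\coloneqq1-\chi(2\varrho(x)/\eta)\,\chi(|v|^2),
\]
\[
\Phi(x,v)\coloneqq\big(b(x)\,e(N\theta(x)),\ \beta(x,v)\,\Theta(v)\big),
\]
where the first component is $0$ outside the support of $b$. If $b(x)<1$, then $\varrho(x)>\eta/2$, and so $\beta(x,v)=1$. Therefore $\Phi$ takes values in $\Sigma$. The functions $b$ and $1-\beta$ have compact support and do not depend on $N$, and this yields (1). Property (3) is clear.

Finally, set
\[
U\coloneqq\{|v|>1/2\}\cup\{(|u|^2-1)^2<\eta/4,\ |v|^2<1/2\}.
\]
This is an invariant open set containing $\Sigma$. Since $\varrho(\iota_0u)=(|u|^2-1)^2$, the functions $b\circ \iota_0$ and $\beta\circ \iota$ are invariant, and the first component of $\Phi\circ\iota$ satisfies (2) on all of $E$. The second component satisfies (2) on $\{|v|>1/2\}$ by Lemma \ref{theta}, and it vanishes on the other set in the definition of $U$.
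\end{proof}

We denote by $E_\C\simeq\C^6$ the complexification of $E$, with the Hermitian norm $|\cdot|$. Real linear maps are extended complex linearly. In particular the maps $A_{t,j}$ are unitary on $E_\C$.

\begin{lemma}\label{gauss}
For every $d\geq 1$ there is a constant $c(d)$ with the following property. If $\Phi\colon\R^d\to E$ is smooth and $|D^2\Phi(x)(\xi,\xi)|\leq\kappa\|\xi\|^2_\infty$ for all $x,\xi\in\R^d$, then there is an entire map $\Psi\colon\C^d\to E_\C$ such that
\[
|\Psi(x+i\xi)-\Phi(x)-iD\Phi(x)\xi|\leq c(d)\kappa,\quad \forall\,x,\xi\in\R^d,\ \|\xi\|_\infty\leq 2.
\]
\end{lemma}
\begin{proof}
Set $\Psi(z)\coloneqq\pi^{-d/2}\int_{\R^d}\Phi(s)\exp\big(-\sum_l(z_l-s_l)^2\big)\,ds$. This transform sends an affine map to its complex affine extension. Subtracting from $\Phi$ its first order Taylor polynomial at $x$, we see that the left-hand side is at most
\[
\pi^{-d/2}e^{4d}\int_{\R^d}\frac\kappa2\,\|s-x\|_\infty^2\,e^{-|s-x|^2}\,ds.\qedhere
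\]
\end{proof}

\begin{theorem}\label{main}
There exists a ladder with bounded step such that $F_1(x)\neq G_1(x)$ for all $x\in K_2$.
\end{theorem}
\begin{proof}
{\sl Step 1: the scales.} For $n\geq 1$ set $\ep_n\coloneqq2^{-n-3}$ and $h_n\coloneqq1+2^{-n}$. Let $d_n,C_n,\iota_n,U_n$ be given by Proposition \ref{real} for $\ep=\ep_n$. Choose integers $3\leq R_0<R_1<\cdots$, each dividing the next, growing so fast that for all $n\geq 1$
\begin{equation}\label{scales}
\frac{c(d_n)C_n}{R_{n-1}}\leq\frac{\ep_n}4,\qquad N_n\coloneqq\frac{R_n}{R_{n-1}}\geq\frac{C_n}{\ep_n},\qquad \{y\in E:{\rm dist}(y,\Sigma)\leq 1/R_n\}\subset U_n.
\end{equation}
Let $\Phi$ be the map of Proposition \ref{real} for $\ep=\ep_n$ and $N=N_n$, and set
\[
\Phi_n(x)\coloneqq R_{n-1}\Phi(x/R_n),\quad x\in\R^{d_n}.
\]
Then $\Phi_n$ takes values in $R_{n-1}\Sigma$, and
\begin{equation}\label{lip}
|D\Phi_n(x)\xi|\leq(1+2\ep_n)\|\xi\|_\infty,\qquad |D^2\Phi_n(x)(\xi,\xi)|\leq \frac{C_n}{R_{n-1}}\|\xi\|_\infty^2.
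\end{equation}
By Lemma \ref{gauss} and \eqref{scales} there is an entire map $\Psi_n\colon\C^{d_n}\to E_\C$ such that
\begin{equation}\label{jet}
|\Psi_n(x+i\xi)-\Phi_n(x)-iD\Phi_n(x)\xi|\leq\ep_n/4,\quad \forall\,x,\xi\in\R^{d_n},\ \|\xi\|_\infty\leq2.
\end{equation}

{\sl Step 2: an equivariant approximation.} Define an entire self-map of $E_\C$ by
\[
P_n(y)\coloneqq\int_HA_{N_nt,j}^{-1}\,\Psi_n(\iota_nA_{t,j}y)\,d(t,j),
\]
where we integrate with respect to the Haar probability measure. Then $P_n\circ A_{t,j}=A_{N_nt,j}\circ P_n$. Hence, setting $T_n\coloneqq A_{1/R_n,1}$, we have
\begin{equation}\label{equiv}
P_n\circ T_n=T_{n-1}\circ P_n.
\end{equation}
Consider the $H$-invariant set
\[
S_n\coloneqq\{y\in E_\C:{\rm dist}(\Re y,R_n\Sigma)\leq 1,\ |\Im y|\leq h_n\}.
\]
We claim that
\begin{equation}\label{defect}
|\Psi_n(\iota_ny)-P_n(y)|\leq\ep_n/2,\quad\forall\,y\in S_n.
\end{equation}
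Indeed, write $y=a+ia'$ with $a,a'\in E$, and set $\psi\coloneqq\Phi_n\circ\iota_n$. By \eqref{scales} the point $a$ lies in the open set $R_nU_n$, where $\psi\circ A_{t,j}=A_{N_nt,j}\circ\psi$. Differentiating this identity we get
\[
\psi(A_{t,j}a)+iD\psi(A_{t,j}a)A_{t,j}a'=A_{N_nt,j}\big(\psi(a)+iD\psi(a)a'\big).
\]
Since $\|\iota_nA_{t,j}a'\|_\infty\leq |a'|\leq 2$, it follows from \eqref{jet} that $A_{N_nt,j}^{-1}\Psi_n(\iota_nA_{t,j}y)$ is within $\ep_n/4$ of $\psi(a)+iD\psi(a)a'$ for all $(t,j)\in H$. This applies in particular to $(t,j)=(0,0)$, and it passes to the average. The claim follows.

{\sl Step 3: the ladder.} Let $K_n$ be the box
\[
K_n\coloneqq\{(z,\zeta)\in\C^{d_n}\times E_\C: \|\Re z\|_\infty\leq 2R_n,\ \|\Im z\|_\infty\leq h_n,\ \|\zeta\|_\infty\leq\ep_n\}.
\]
Define entire maps $Y_n\colon\C^{d_n}\times E_\C\to E_\C$ and $J_n\colon E_\C\to\C^{d_n}\times E_\C$ by
\[
Y_n(z,\zeta)\coloneqq\Psi_n(z)-\zeta,\qquad J_n(y)\coloneqq\big(\iota_ny,\ \Psi_n(\iota_ny)-P_n(y)\big).
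\]
By construction,
\begin{equation}\label{exact}
Y_n\circ J_n=P_n.
\end{equation}

If $y\in S_n$, then $|\Re y|\leq\sqrt2R_n+1\leq 2R_n$. Together with \eqref{defect} this gives $J_n(S_n)\subset K_n$. Next, let $(x+i\xi,\zeta)\in K_{n+1}$. By \eqref{jet}, the point $y\coloneqq Y_{n+1}(x+i\xi,\zeta)$ differs from $\Phi_{n+1}(x)+iD\Phi_{n+1}(x)\xi$ by at most $(1/4+\sqrt6)\ep_{n+1}\leq3\ep_{n+1}$. Thus $\Re y$ is within distance $1$ of $R_n\Sigma$, and by \eqref{lip}
\[
|\Im y|\leq(1+2\ep_{n+1})h_{n+1}+3\ep_{n+1}\leq h_{n+1}+7\ep_{n+1}\leq h_n.
\]
Hence $Y_{n+1}(K_{n+1})\subset S_n$. Since $T_n(S_n)=S_n$, the entire maps
\[
F_n\coloneqq J_n\circ Y_{n+1},\qquad G_n\coloneqq J_n\circ T_n\circ Y_{n+1}
\]
send $K_{n+1}$ into $K_n$. By \eqref{exact} and \eqref{equiv},
\[
F_n\circ G_{n+1}=J_n\circ P_{n+1}\circ T_{n+1}\circ Y_{n+2}=J_n\circ T_n\circ P_{n+1}\circ Y_{n+2}=G_n\circ F_{n+1},
\]
so we have a ladder. The map $J_1$ is injective, the only fixed vector of $T_1$ in $E_\C$ is $0$, and $0\notin S_1$. Therefore $F_1$ and $G_1$ agree at no point of $K_2$.

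{\sl Step 4: bounded step.} Set $p_n\coloneqq(R_n\iota_no,0)\in\mathring K_n$ and $y\coloneqq Y_{n+1}(p_{n+1})$. By Proposition \ref{real} (3) and \eqref{jet} we have $|y-R_no|\leq\ep_{n+1}/4$. Moreover,
\[
|T_n(R_no)-R_no|=R_n\,|e(1/R_n)-e(0)|\leq 1.
\]
Hence each $z$-coordinate of $F_n(p_{n+1})=J_n(y)$, and of $G_n(p_{n+1})=J_n(T_ny)$, differs from the corresponding coordinate $s\in[-R_n,R_n]$ of $p_n$ by a number in the compact set $\{|\Re w|\leq 2,\ |\Im w|\leq1/2\}$. The corresponding factor of $K_n$ contains the rectangle $s+\{|\Re w|<3,\ |\Im w|<1\}$, so the Poincar\'e distance between these coordinates is bounded by an absolute constant. Finally, by \eqref{defect} the $\zeta$-coordinates of $F_n(p_{n+1})$ and $G_n(p_{n+1})$ have modulus at most $\ep_n/2$, while the corresponding factors are discs of radius $\ep_n$ centered at $0$.
\end{proof}

Theorem \ref{intro1} now follows from Theorem \ref{main} and Lemma \ref{ladder}.

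\section{Applications to other balls}

We begin with the positive result. Let $H_1,H_2$ be complex Hilbert spaces with $\dim H_1<\infty$, and let $\B$ be the unit ball of $L(H_1,H_2)$. This space is isomorphic to a Hilbert space, and on $\overline\B$ the weak, weak$^*$ and weak operator topologies coincide. We will use the following result from \cite[Section 4]{OST}.

\begin{theorem}[Ostrovskii--Shulman--Turowska]\label{OSTthm}
If a finite commuting family of holomorphic self-maps of $\B$ has a nonempty invariant set $M$ with $\sup_{X\in M}\|X\|<1$, then it has a common fixed point in $\B$.
\end{theorem}

\begin{definition}
Let $V\colon H_1\to H_2$ be a partial isometry with initial space $W$. The {\sl closed face} of $V$ is
\[
\overline\B_V\coloneqq\{X\in\overline\B:X|_W=V|_W\}.
\]
It is the translate by $V$ of the closed unit ball of $L(W^\perp,(VW)^\perp)$. The {\sl open face} $\B_V$ is the translate of the corresponding open ball.
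\end{definition}

Since $H_1$ is finite dimensional, every $X\in\overline\B$ lies in exactly one open face, namely the one with $W=\ker(I-X^*X)$. Notice that $\B_0=\B$.

\begin{lemma}\label{faces}
$\,$
\begin{enumerate}
\item Let $\v$ be a holomorphic map from a domain of a Banach space to $L(H_1,H_2)$, with values in $\overline\B$. If $\v$ takes one value in $\overline\B_V$, then all its values lie in $\overline\B_V$. In particular, the image of $\v$ lies in a single open face.
\item Every $f\in\mathcal A(\B)$ is holomorphic on each open face.
\item If $f\in\mathcal A(\B)$ sends a point of $\B_V$ into $\overline\B_V$, then $f(\overline\B_V)\subset\overline\B_V$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply the maximum principle to $\langle\v(\cdot)\xi,V\xi\rangle$, where $\xi\in W$ is a unit vector. For (2), notice that $f|_{\B_V}$ is the pointwise weak limit, as $r\nearrow1$, of the uniformly bounded holomorphic maps $X\mapsto f(rX)$. Statement (3) follows from (1), (2) and the density of $\B_V$ in $\overline\B_V$.
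\end{proof}

\begin{theorem}\label{positive}
If $\dim H_1<\infty$, then the unit ball of $L(H_1,H_2)$ has the Shields property.
\end{theorem}
\begin{proof}
Fixed point sets are weakly compact, so it is enough to consider a finite commuting family in $\mathcal A(\B)$. Let $\mathcal S$ be the semigroup generated by this family and by the identity. We argue by induction on $\dim H_1$, the case $H_1=\{0\}$ being trivial. By Lemma \ref{faces} (2) and the inductive hypothesis, we are done as soon as some closed face $\overline\B_V$ with $V\neq0$ is $\mathcal S$-invariant.

Assume first that $f(0)\in\B_V$ for some $f\in\mathcal S$ and some $V\neq0$. By Lemma \ref{faces} (1) and continuity, $f(\overline\B)\subset\overline\B_V$. For every $g\in\mathcal S$ we then have $g(f(0))=f(g(0))\in\overline\B_V$, and $\overline\B_V$ is invariant by Lemma \ref{faces} (3).

We may thus assume that every $f\in\mathcal S$ maps $\B$ into $\B$. For each $f\in \mathcal S$ fix $r_f$ with $\|f(0)\|<r_f<1$. Let $M$ be a minimal nonempty weakly closed $\mathcal S$-invariant subset of the weak closure of the orbit $\mathcal S(0)$. We claim that for all $X\in M$ and $f\in\mathcal S$ there is a holomorphic disc $\v\colon\D\to\overline\B$ such that
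\begin{equation}\label{disc}
\v(0)=X,\qquad\v(r_f)=f(X).
\end{equation}
Indeed, let $(g_\nu)$ be a net in $\mathcal S$ with $g_\nu(0)\to X$ weakly, and set $\v_\nu(\lambda)\coloneqq g_\nu(\lambda f(0)/r_f)$. Then $\v_\nu(0)=g_\nu(0)$ and $\v_\nu(r_f)=f(g_\nu(0))$. A pointwise weak limit of a subnet of $(\v_\nu)$ is holomorphic and satisfies \eqref{disc}.

If $M$ contains a point $X\in\B_V$ with $V\neq0$, then \eqref{disc} and Lemma \ref{faces} show that $\overline\B_V$ is invariant. We are left with the case $M\subset\B$. Here the discs in \eqref{disc} lie in $\B$, and so
\begin{equation}\label{step}
k_\B(X,f(X))\leq k_\D(0,r_f),\quad\forall\,X\in M,\ f\in\mathcal S.
\end{equation}
The weakly compact set $M$ is the union of the weakly closed sets $M\cap\{\|X\|\leq1-1/n\}$. By Baire's theorem one of them contains a nonempty relatively weakly open subset $O$ of $M$. By minimality every orbit in $M$ meets $O$. Hence, by compactness, there are $f_1,\dots,f_m\in\mathcal S$ with $M\subset\bigcup_lf_l^{-1}(O)$. It follows from \eqref{step} that $k_\B(0,\cdot)$ is bounded on $M$, that is, $\sup_{X\in M}\|X\|<1$. Theorem \ref{OSTthm} yields a common fixed point.
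\end{proof}

In the rest of the section $f$ and $g$ are the maps of Theorem \ref{intro1}, and $Q$ is the closed unit ball of $\ell^\infty$.

\begin{remark}\label{transfer}
Let $K$ be a set, and let $\sigma\colon Q\to K$ and $\pi\colon K\to Q$ satisfy $\pi\circ\sigma=\id_Q$. Then the self-maps $\sigma\circ f\circ\pi$ and $\sigma\circ g\circ\pi$ of $K$ commute and agree nowhere.
\end{remark}

\begin{proof}[Proof of Theorem \ref{intro2}]
(1) If $H_1$ is finite dimensional we apply Theorem \ref{positive}. The case in which $H_2$ is finite dimensional reduces to this one by transposition. If both spaces are infinite dimensional, choose orthonormal sequences $(\xi_n)$ in $H_1$ and $(\eta_n)$ in $H_2$, and set
\[
\sigma(a)\coloneqq\sum_na_n\langle\,\cdot\,,\xi_n\rangle\eta_n,\qquad\pi(X)\coloneqq(\langle X\xi_n,\eta_n\rangle)_n.
\]
These are weak$^*$ continuous linear contractions with $\pi\circ\sigma=\id$. Hence the maps in Remark \ref{transfer} belong to $\mathcal A(\B)$.

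(2) In finite dimension we apply Theorem \ref{AV}. An infinite dimensional von Neumann algebra contains a sequence $(q_n)$ of nonzero mutually orthogonal projections. Choose normal states $\omega_n$ with $\omega_n(q_n)=1$, and argue as in (1) with $\sigma(a)\coloneqq\sum_na_nq_n$ and $\pi(x)\coloneqq(\omega_n(x))_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro3}]
By Mazur's theorem the space contains a normalized basic sequence $(b_n)_{n\geq0}$. Extend its biorthogonal functionals to a bounded sequence $(b_n^*)_{n\geq0}$ of functionals on the whole space. The set
\[
K\coloneqq\{x:\|x\|\leq2,\ |b_0^*(x)|+|b_n^*(x)|\leq1+2^{-n}\ \text{for all }n\geq1\}
\]
is closed, bounded, convex and balanced, and it contains a neighborhood of $0$. Hence it is the closed unit ball of an equivalent norm. Notice that $|b_0^*|\leq1$ on $K$. Define $\sigma\colon Q\to K$ and $\pi\colon K\to Q$ by
\[
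\sigma(a)\coloneqq b_0+\sum_{n\geq1}2^{-n}a_nb_n,\qquad\pi(x)\coloneqq\left(\frac{b_n^*(x)}{1+2^{-n}-b_0^*(x)}\right)_{n\geq1}.
\]
Then $\pi\circ\sigma=\id_Q$. Each component of $\pi$ is weakly continuous on $K$ and maps the interior of $K$ holomorphically into $\D$. The map $\sigma$ is continuous from the product topology to the norm topology, and so its range is norm compact. Since each component of $f$ and $g$ depends on finitely many variables, the maps $\sigma\circ f\circ\pi$ and $\sigma\circ g\circ\pi$ are uniformly convergent series of maps which are weak-to-norm continuous on $K$ and holomorphic in its interior. The result follows from Remark \ref{transfer}.
\end{proof}

\begin{remark}
The counterexamples in Theorems \ref{intro1} and \ref{intro2} preserve the open ball. Those in Theorem \ref{intro3} take values in the boundary, which is allowed in Theorem \ref{AV}. We do not know whether the ball of a reflexive space can carry two commuting maps in $\mathcal A(\B)$ which preserve $\B$ and have no common fixed point.
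\end{remark}

\end{document}
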